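\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Dirichlet heat kernel in a ball: a short proof]{A short proof of the sharp estimates of the Dirichlet heat kernel in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the two-sided estimates of Ma{\l}ecki and Serafin for the Dirichlet heat kernel of a Euclidean ball. The lower bound comes from one explicit barrier, obtained by inversion in the sphere, and the upper bound from reflection in a tangent hyperplane. In each case a single use of the semigroup property then gives the sharp estimate for small times.
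\end{abstract}

\maketitle

\section{Introduction}
Let $B$ be the open unit ball in $\R^n$, $n\geq 1$, let $k_1(t,x,y)$ be the heat kernel of the Laplacian in $B$ with the Dirichlet boundary condition, and let
\[
k(t,x,y)=\frac{1}{(4\pi t)^{n/2}}\exp\left(-\frac{|x-y|^2}{4t}\right)
\]
be the heat kernel of $\R^n$. The purpose of this note is to give a short proof of the following result of J.~Ma{\l}ecki and G.~Serafin \cite{MS}.

\begin{theorem}\label{thm:main}
Put
\[
h(t,x,y)=\left(1\wedge\frac{(1-|x|)(1-|y|)}{t}\right)
+\left(1\wedge\frac{(1-|x|)|x-y|^2}{t}\right)\left(1\wedge\frac{(1-|y|)|x-y|^2}{t}\right).
\]
Given $n\geq1$ and $T>0$, there is $C=C(n,T)>1$ such that
\[
C^{-1}\,h(t,x,y)\,k(t,x,y)\leq k_1(t,x,y)\leq C\,h(t,x,y)\,k(t,x,y)
\]
for all $x,y\in B$ and $0<t<T$.
\end{theorem}

The same argument gives the global version, which is also due to \cite{MS}.

\begin{corollary}\label{cor:global}
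For all $x,y\in B$ and $t>0$, the kernel $k_1(t,x,y)$ is comparable, with constants depending only on $n$, to
\[
\frac{h(t\wedge1,x,y)}{(t\wedge 1)^{n/2}}\exp\left(-\frac{|x-y|^2}{4t}-\lambda_1t\right),
\]
where $\lambda_1$ is the lowest Dirichlet eigenvalue of $-\Delta$ in $B$.
\end{corollary}

For bounded domains with regular boundary, short-time upper and lower bounds were found by Davies \cite{D} and Zhang \cite{Z}, with different constants in the two exponents. Theorem~\ref{thm:main} removes this gap for the ball. In \cite{MS} the upper bound is derived from a reflection inequality in a wedge. The lower bound is obtained there by estimating integrals against the joint density of the exit time and place, which requires the upper bound as well as Zhang's theorem. This gives the result in a small tangent ball, and that ball is then enlarged by iteration. Serafin later found the corresponding asymptotics \cite{S1} and gave bounds for convex $C^{1,1}$ domains \cite{S2}. The lower bounds of \cite{S2} use Theorem~\ref{thm:main} as an input (see the proof of Lemma~4.1 there), so they do not provide an independent proof of it.

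Our simplification rests on the inequality
\begin{equation}\label{eq:key}
k_1(t,x,y)\geq\left[1-\exp\left(-\frac{(1-|x|^2)(1-|y|^2)}{4t}\right)\right]k(t,x,y),
\qquad 1-|y|\geq\sqrt{2nt},
\end{equation}
which holds for \emph{every} $x\in B$. To prove it, we apply to the Gaussian kernel Kelvin's image construction, familiar from the Green function of a ball. The image does not solve the heat equation, but it is a supersolution in the stated range, and the maximum principle needs no more. For $y=0$ this is the classical bound associated with Kac's principle of not feeling the boundary \cite{K}. We are not aware of an earlier appearance of \eqref{eq:key} for general $y$.

The other ideas have precedents. Splitting the time in half and integrating over a ball of radius $\sqrt t$, moved inwards from the midpoint of $x$ and $y$, is the last step of \cite{MS}. The product form of $h$ in Lemma~\ref{lem:h} appears in \cite{S2}. Our upper bound follows the argument used for acute wedges in \cite[Proposition~2.2 and Theorem~3.3]{S2}; we observe that in a ball it covers all pairs of points, so that the wedge inequality can be dropped. The passage to large times is the usual ground state argument, cf.~\cite{DS}. All these steps are proved below. We use no earlier estimate of $k_1$, and neither bound is split into cases according to the position of $x$ and $y$.

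\section{Preliminaries}
\subsection{Notation}
The symbol $f\lesssim g$, or $g\gtrsim f$, means that $f\leq cg$ with $c=c(n)$, and $f\approx g$ means that $f\lesssim g\lesssim f$. For $x\in B$ let $\delta(x)=1-|x|$, and let $e_x$ be a unit vector with $x=|x|e_x$ (any unit vector if $x=0$). Given $x,y\in B$ and $t>0$, we always write
\[
m=\frac{x+y}{2},\qquad \rho=\delta(m)+\sqrt t .
\]
We have $1-|m|^2=\frac12(1-|x|^2)+\frac12(1-|y|^2)+\frac14|x-y|^2$, and $1-|z|^2\approx\delta(z)$ in $B$. Hence
\begin{equation}\label{eq:mid}
\delta(m)\approx\delta(x)+\delta(y)+|x-y|^2 .
\end{equation}

\begin{lemma}\label{lem:h}
For $x,y\in B$ and $t>0$,
\[
h(2t,x,y)\approx h(t,x,y)\approx\left(1\wedge\frac{\delta(x)\rho}{t}\right)\left(1\wedge\frac{\delta(y)\rho}{t}\right).
\]
\end{lemma}

\begin{proof}
The first relation is clear from the definition of $h$. The function
\[
G(r)=\left(1\wedge\frac{\delta(x)r}{t}\right)\left(1\wedge\frac{\delta(y)r}{t}\right),\qquad r\geq0,
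\]
is non-decreasing, and $G(cr)\leq c^2G(r)$ for $c\geq1$. Let $a=\max\{\delta(x),\delta(y),\sqrt t\}$. Then $G(a)=1\wedge(\delta(x)\delta(y)/t)$. Indeed, if $a=\sqrt t$, both sides equal $\delta(x)\delta(y)/t$, and otherwise one factor of $G(a)$ is $1$ and the other is $1\wedge(\delta(x)\delta(y)/t)$. Since $a\vee|x-y|^2\approx\rho$ by \eqref{eq:mid}, we get
\[
h(t,x,y)=G(a)+G(|x-y|^2)\approx G(a\vee|x-y|^2)\approx G(\rho).\qedhere
\]
\end{proof}

\subsection{Heat kernels}
We need only the following textbook facts; see \cite[Chapter~2]{CZ}, \cite[Chapter~3]{F} and \cite[Sections~6.5 and~7.1]{E}.
\begin{enumerate}
\item[(a)] The kernel $k_1$ is non-negative and symmetric in $x,y$, and it has the semigroup property $k_1(s+t,x,y)=\int_Bk_1(s,x,z)k_1(t,z,y)\,dz$.
\item[(b)] For fixed $y\in B$, the function $u_y(t,x)=k(t,x,y)-k_1(t,x,y)$ solves the heat equation in $(0,\infty)\times B$. It extends continuously to $[0,\infty)\times\overline B$, with the value $0$ for $t=0$ and the value $k(t,x,y)$ for $|x|=1$, $t>0$.
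\item[(c)] (Maximum principle.) Let $w$ be continuous on $[0,t]\times\overline B$, and smooth with $(\partial_s-\Delta)w\geq0$ in $(0,t]\times B$. If $w(s,x)\geq0$ whenever $s=0$ or $|x|=1$, then $w\geq0$ everywhere.
\item[(d)] The first eigenfunction $\varphi$, normalized in $L^2(B)$, is bounded and positive in $B$, and $\int_Bk_1(t,x,z)\varphi(z)\,dz=e^{-\lambda_1t}\varphi(x)$.
\end{enumerate}

It is convenient to work with the ratio
\[
p(t,x,y)=\frac{k_1(t,x,y)}{k(t,x,y)},
\]
which is the probability that a Brownian bridge from $x$ to $y$ stays in $B$. We set $p(t,x,z)=0$ for $z\notin B$. Let $\gamma(d\xi)=(2\pi)^{-n/2}e^{-|\xi|^2/2}d\xi$ be the standard Gaussian measure.

\begin{lemma}\label{lem:ck}
For $x,y\in B$ and $t>0$,
\[
p(2t,x,y)=\int_{\R^n}p(t,x,m+\sqrt t\,\xi)\,p(t,y,m+\sqrt t\,\xi)\,\gamma(d\xi).
\]
\end{lemma}

\begin{proof}
The identity $|x-z|^2+|z-y|^2=\frac12|x-y|^2+2|z-m|^2$ gives
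\[
k(t,x,z)\,k(t,z,y)=k(2t,x,y)\,(2\pi t)^{-n/2}e^{-|z-m|^2/(2t)}.
\]
Insert this into (a) with $s=t$ and substitute $z=m+\sqrt t\,\xi$.
\end{proof}

\section{Upper bounds}
We first record the usual comparison with a tangent half-space.

\begin{lemma}\label{lem:plane}
For $x,z\in B$ and $t>0$,
\[
p(t,x,z)\leq1\wedge\frac{\delta(x)(1-e_x\cdot z)}{t}.
\]
\end{lemma}

\begin{proof}
The reflected point $\bar x=(2-|x|)e_x$ lies outside $\overline B$, and $|z-\bar x|^2=|z-x|^2+4\delta(x)(1-e_x\cdot z)$. Thus $k(s,z,\bar x)$ solves the heat equation, tends to $0$ uniformly in $z\in\overline B$ as $s\to0$, and is at most $k(s,z,x)$ for $|z|=1$. By (b) and (c), $u_x(t,z)\geq k(t,z,\bar x)$. This says that $p(t,x,z)\leq1-\exp(-\delta(x)(1-e_x\cdot z)/t)$, and $1-e^{-r}\leq 1\wedge r$.
\end{proof}

\begin{proposition}\label{prop:upper}
For all $x,y\in B$ and $t>0$ we have $p(2t,x,y)\lesssim h(2t,x,y)$.
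\end{proposition}

\begin{proof}
The positive numbers $1-x\cdot m$ and $1-y\cdot m$ add up to $2(1-|m|^2)\leq4\delta(m)$. Since $|e_x-x|=\delta(x)$, for $z=m+\sqrt t\,\xi$ we obtain, using \eqref{eq:mid},
\[
1-e_x\cdot z\leq(1-x\cdot m)+\delta(x)+\sqrt t\,|\xi|\lesssim(1+|\xi|)\rho .
\]
Lemma~\ref{lem:plane} now gives
\[
p(t,x,m+\sqrt t\,\xi)\lesssim(1+|\xi|)\left(1\wedge\frac{\delta(x)\rho}{t}\right),\qquad \xi\in\R^n,
\]
and the same holds with $y$ in place of $x$. As $\int(1+|\xi|)^2\gamma(d\xi)<\infty$, the claim follows from Lemmas~\ref{lem:ck} and~\ref{lem:h}.
\end{proof}

\section{Lower bounds}
We now replace reflection by inversion and prove \eqref{eq:key}.

\begin{proposition}\label{prop:kelvin}
If $x,y\in B$, $t>0$ and $\delta(y)\geq\sqrt{2nt}$, then
\[
p(t,x,y)\geq1-\exp\left(-\frac{(1-|x|^2)(1-|y|^2)}{4t}\right)\gtrsim1\wedge\frac{\delta(x)\delta(y)}{t}.
\]
\end{proposition}

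\begin{proof}
Fix $y$. For $x\in\overline B$ and $0<s\leq t$ define
\[
v(s,x)=k(s,|y|x,e_y)=(4\pi s)^{-n/2}e^{-Q(x)/(4s)},
\]
where
\begin{equation}\label{eq:Q}
Q(x)=\bigl||y|x-e_y\bigr|^2=|x-y|^2+(1-|x|^2)(1-|y|^2).
\end{equation}
The triangle inequality gives $Q(x)\geq\delta(y)^2\geq2nt$. In particular, $v$ extends continuously by $0$ to $s=0$. Since $k$ solves the heat equation, the chain rule gives $\Delta v=|y|^2\partial_sv$, and so
\[
(\partial_s-\Delta)v=(1-|y|^2)\,\partial_sv=(1-|y|^2)\,\frac{Q(x)-2ns}{4s^2}\,v\geq0 .
\]
For $|x|=1$ we have $v(s,x)=k(s,x,y)$ by \eqref{eq:Q}. By (b), the maximum principle (c) applies to $v-u_y$ and yields $u_y\leq v$, that is,
\[
k_1(t,x,y)\geq k(t,x,y)-v(t,x).
\]
Dividing by $k(t,x,y)$ and using \eqref{eq:Q}, we get the first inequality. The second follows from $1-|z|^2\geq\delta(z)$ and $1-e^{-r}\geq\frac12(1\wedge r)$, $r\geq0$.
\end{proof}

The semigroup property removes the restriction on $y$. Put $M=1+\sqrt{2n}$.

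\begin{proposition}\label{prop:lower}
For all $x,y\in B$ and $0<t\leq1/(4M^2)$ we have $p(2t,x,y)\gtrsim h(2t,x,y)$.
\end{proposition}

\begin{proof}
Let $U=\{\xi\in\R^n:|\xi+Mm|<1\}$. This is a unit ball on which $|\xi|\leq M+1$, so $\gamma(U)\gtrsim1$. For $\xi\in U$ consider
\[
z=m+\sqrt t\,\xi=(1-M\sqrt t)\,m+\sqrt t\,(\xi+Mm).
\]
Since $M\sqrt t\leq\frac12$,
\[
1-|z|\geq1-(1-M\sqrt t)|m|-\sqrt t=(1-M\sqrt t)\,\delta(m)+\sqrt{2nt}\geq\tfrac12\delta(m)+\sqrt{2nt}.
\]
Thus $z\in B$, $\delta(z)\geq\sqrt{2nt}$ and $\delta(z)\geq\rho/2$. Restrict the integral in Lemma~\ref{lem:ck} to $U$ and apply Proposition~\ref{prop:kelvin} to $p(t,x,z)$ and $p(t,y,z)$. Together with Lemma~\ref{lem:h}, this gives
\[
p(2t,x,y)\gtrsim\gamma(U)\left(1\wedge\frac{\delta(x)\rho}{t}\right)\left(1\wedge\frac{\delta(y)\rho}{t}\right)\gtrsim h(2t,x,y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:global}]
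Let $t_0=1/(2M^2)<1$. Propositions~\ref{prop:upper} and~\ref{prop:lower} show that $k_1\approx hk$ for $t\leq t_0$, which proves both statements for these times.

Directly from the definition of $h$,
\begin{equation}\label{eq:hlarge}
\frac{\delta(x)\delta(y)}{1\vee t}\leq h(t,x,y)\leq\left(\frac1t+\frac{16}{t^2}\right)\delta(x)\delta(y).
\end{equation}
Hence $k_1(t_0,x,y)\approx\delta(x)\delta(y)$. Integrating this against $\varphi(y)$ and using (d), we find that $\varphi\approx\delta$, and therefore $k_1(t_0,z,y)\approx\varphi(z)\delta(y)$. For $t>t_0$, (a) and (d) now give
\begin{equation}\label{eq:large}
k_1(t,x,y)\approx\delta(y)\int_Bk_1(t-t_0,x,z)\varphi(z)\,dz\approx e^{-\lambda_1t}\delta(x)\delta(y).
\end{equation}
For $t_0<t<T$, both $e^{-\lambda_1t}$ and $k(t,x,y)$ lie between positive constants depending only on $n$ and $T$, so \eqref{eq:hlarge} and \eqref{eq:large} complete the proof of the theorem. They also give the corollary, since for $t>t_0$ we have $t\wedge1\approx1$ and $e^{-|x-y|^2/(4t)}\approx1$.
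\end{proof}

\end{document}
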